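\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}
\renewcommand{\thestep}{(\Roman{step})}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Moishezon limits by the maximum principle]
{Deformation limit of Moishezon manifolds\\ by the maximum principle}
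\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:\cX\to\Delta$ be a smooth proper family over a disk, with uncountably
many Moishezon fibers. We give a short proof that all fibers are Moishezon and
that $\cX$ is bimeromorphic over $\Delta$ to a subvariety of
$\PP^N\times\Delta$. Rao and Tsai proved this near a fiber that satisfies a
Hodge number or a metric condition, and Rao later removed these conditions.
Our proof needs no Gauduchon metrics, $\partial\bar\partial$-lemma, cycle
spaces or Monge--Amp\`ere equations. We approach a special fiber from two
directions, obtain two systems of plurisubharmonic functions on it, and apply
the maximum principle to their sum.
\end{abstract}
\maketitle

\section{Introduction}

A basic question of deformation theory is which properties pass from the
general member of a family to a special one. In this paper
$\pi:\cX\to\Delta$ is always a proper holomorphic submersion onto an open disk
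centered at $0\in\mathbb{C}$, whose fibers $X_t$ are connected and of dimension
$n\geq1$. A compact connected complex $n$-fold is \emph{Moishezon} when its
field of meromorphic functions has transcendence degree $n$. The following
conjecture was open for a long time.

\begin{con}\label{conj}
A fiber $X_0$ is Moishezon as soon as all $X_t$ with $t\neq0$ are.
\end{con}

D.~Popovici \cite{Po13} proved it for projective $X_t$, provided that
$h^{0,1}(X_t)$ is constant near $0$ or that $X_0$ carries a strongly Gauduchon
metric. D.~Barlet \cite{Ba15} treated Moishezon $X_t$ under the same
alternative. Arguments for the general case were proposed in
\cite{Po09,Po10,Ba17,Po19}. Still under one of the two conditions on $X_0$,
S.~Rao and I-H.~Tsai \cite[Theorem 1.4]{RT} showed that uncountably many
Moishezon fibers, located anywhere in $\Delta$, are enough, and they embedded
the family bimeromorphically over a small disk $\Delta_\epsilon$. The conditions
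on $X_0$ have recently been removed by Rao \cite[Theorem 1.5]{Ra} and, for
projective $X_t$, by M.-L.~Li \cite{Li1}.

Our purpose is a simple proof of the Rao--Tsai theorem. The argument uses
neither condition on $X_0$ and never shrinks the disk, so we state the result
as follows.

\begin{thm}\label{main}
Suppose that $X_t$ is Moishezon for uncountably many $t\in\Delta$.
\begin{enumerate}[$(i)$]
\item Some holomorphic line bundle on $\cX$ is big on every fiber. In
particular, $X_t$ is Moishezon for all $t\in\Delta$.
\item There are an integer $N$, a closed irreducible subvariety
$\cY\subset\PP^N\times\Delta$ and a bimeromorphic map
$$\Phi:\cX\dashrightarrow\cY$$
over $\Delta$ with the following properties. Each fiber $Y_t$ of $\cY$ is a
projective variety of pure dimension $n$, and
$\Phi|_{X_t}:X_t\dashrightarrow Y_t$ is bimeromorphic for all $t$ outside a
proper analytic subset $\Sigma\subset\Delta$.
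\end{enumerate}
\end{thm}

This contains both cases of \cite[Theorem 1.4]{RT}, as well as Conjecture
\ref{conj}. As in \cite{RT}, the variety $Y_t$ is allowed to be reducible for
$t\in\Sigma$; Remark \ref{irreducible} shows how to avoid even this. The
statement is not new, since it follows by combining \cite{Ra} with \cite{RT}.
Our contribution is the proof.

We keep the plan of \cite{RT}, which J.~Koll\'ar streamlined in
\cite[Section 3]{Ko}. One selects an integral class that is big on uncountably
many fibers and finds that its image $e\in H^2(\cX,\cO_\cX)$ is torsion. If
$h^{0,1}$ is constant there is no torsion, and the class comes from a line
bundle. The difficulty is to handle $e$ otherwise. In the strongly Gauduchon
case, \cite{RT} relies on degenerate Monge--Amp\`ere equations, Fujita's
approximation and Popovici's bigness criterion. The proof in \cite{Ra} relies
on Gauduchon volumes of divisors, Bishop compactness and Barlet's theorem on
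algebraic dimensions.

The work closest to ours is Li's \cite[Proposition 3.4]{Li2}, stated for
K\"ahler $X_t$, $t\neq0$. He lowers the torsion order of $e$ by showing that a
certain class in $H^1(X_0,\cO_{X_0})$ comes from cohomology with constant
coefficients. We use the same reduction, and the idea of testing positivity in
several directions of the $t$-plane is already present in \cite{Ra,Li1}. To
carry out the reduction, Li needs smooth families of Gauduchon metrics, the
$\partial\bar\partial$-lemma, a mass formula, and the duality between
Bott--Chern and Aeppli cohomology. We replace all four by an upper limit of
plurisubharmonic functions (Lemma \ref{closed}) and the maximum principle
(Proposition \ref{lift}). As a result, only textbook theorems are quoted in the
proof of Theorem \ref{main}, and no result of the papers mentioned above is
used.

\begin{notation}
Line bundles are holomorphic and analytic sets are reduced. For an open set
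$U\subset\Delta$ and a line bundle $L$ on $\cX_U:=\pi^{-1}(U)$, put
$L_t:=L|_{X_t}$. Functions on $\Delta$, including the coordinate $t$, are also
viewed as functions on $\cX$. A \emph{discrete} subset of a plane domain is one
without accumulation points in the domain, that is, a proper analytic subset;
it is countable. A plurisubharmonic (\emph{psh}) function is not identically
$-\infty$ on any component of its domain.
\end{notation}

\section{Preliminaries}

\subsection{Moishezon manifolds}
A line bundle $L$ on a compact connected complex $n$-fold $X$ is \emph{big} if
$\limsup_{m\to\infty}m^{-n}h^0(X,L^{\otimes m})>0$. Borrowing a term from
\cite{Ko}, we call $L$ \emph{very big} if the map to projective space given by
$H^0(X,L)$ is an injective immersion on a dense open set free of base points.
We write $c_1(L)\in H^2(X,\ZZ)$ for the image of $L$ under the connecting map of
the exponential sequence.

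\begin{thm}[{\cite[Theorems 2.2.15 and 2.2.16]{MM}}]\label{moishezon}
The manifold $X$ is Moishezon exactly when it carries a big line bundle. In
that case there is a modification $\mu:\tilde X\to X$ with $\tilde X$ a
projective manifold.
\end{thm}

\begin{lemma}\label{numerical}
If $L$ is big, then a positive power of $L$ is very big, and every line bundle
$L'$ with $c_1(L')=c_1(L)$ is big.
\end{lemma}

\begin{proof}
Take $\mu$ as in Theorem \ref{moishezon}. Since $\mu_*\cO_{\tilde X}=\cO_X$,
pulling back by $\mu$ preserves spaces of sections, so we may assume $X$
projective. There both assertions are standard consequences of Kodaira's lemma
\cite[Corollaries 2.2.7 and 2.2.8]{La}.
\end{proof}

\subsection{Sheaves over the disk}
By Ehresmann's theorem, each inclusion $X_t\subset\cX$ is a homotopy
equivalence. Thus $H^1(\cX,\RR)\cong H^1(X_t,\RR)$, and
$H^2(\cX,\ZZ)\cong H^2(X_t,\ZZ)$ is countable.

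A torsion-free coherent sheaf on $\Delta$ is free. Indeed, the local rings are
principal ideal domains, and vector bundles on $\Delta$ are trivial
\cite[Theorem 30.4]{Fo}.

\begin{thm}[{Grauert; see \cite[Chapter 10]{GR}}]\label{grauert}
Let $U\subset\Delta$ be a domain and $L$ a line bundle on $\cX_U$. The sheaves
$R^q\pi_*L$ are coherent. For $b$ outside a discrete subset of $U$,
$$h^0(X_b,L_b)=\min_{t\in U}h^0(X_t,L_t),$$
and the restriction map from the stalk $(\pi_*L)_b$ to $H^0(X_b,L_b)$ is onto.
\end{thm}

Cartan's Theorem B and the Leray spectral sequence then give
$H^2(\cX,\cO_\cX)=\Gamma(\Delta,R^2\pi_*\cO_\cX)$. For $a\in\Delta$, the
sequence $0\to\cO_\cX\xrightarrow{t-a}\cO_\cX\to\cO_{X_a}\to0$ yields the exact
sequence
\begin{equation}\label{les}
H^1(\cO_\cX)\longrightarrow H^1(\cO_{X_a})\xrightarrow{\ \delta\ }
H^2(\cO_\cX)\xrightarrow{t-a}H^2(\cO_\cX)\longrightarrow H^2(\cO_{X_a}).
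\end{equation}

\section{Deformation limit of pseudo-effectivity}

\subsection{Rao's and Li's metric approach}
This subsection serves only for comparison. Let $\eta$ be a closed real
$2$-form on $\cX$ representing the chosen integral class, so that
$e=[\eta^{0,2}]$, and suppose that $t^k\eta^{0,2}=\bar\partial\beta$ near $X_0$
with $k\geq1$. Fix a smooth family of Gauduchon metrics. If $X_t$, $t\neq0$,
satisfies the $\partial\bar\partial$-lemma, then a closed positive current in
this class on $X_t$ has mass $P(t)+\operatorname{Re}(t^{-k}Q(t))$ with $P,Q$
smooth. A Taylor expansion shows that this can be nonnegative for all $t\ne0$
only if $Q=O(|t|^k)$. Rao \cite{Ra} deduces that the components of the relative
space of divisors are proper. Li \cite{Li2} applies $Q(0)=0$ to every Gauduchon
metric of $X_0$ and deduces by duality that $[\beta|_{X_0}]$ has a $d$-closed
representative, and hence extends to $\cX$. We now obtain such an extension
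without any metric.

\subsection{Maximum principle approach}
Fix an open cover $\{U_i\}$ of $\cX$.

\begin{defn}
A collection $p=(p_{ij})$ of continuous functions
$p_{ij}:U_i\cap U_j\to\RR$ is \emph{pseudo-effective on $X_t$} if there are psh
functions $u_i$ on $U_i\cap X_t$ with
$$u_i=u_j+p_{ij}\quad\text{on }U_i\cap U_j\cap X_t.$$
\end{defn}

The next lemma adapts to a family the classical compactness argument for
sup-normalized quasi-psh functions.

\begin{lemma}\label{closed}
The set of $t\in\Delta$ such that $p$ is pseudo-effective on $X_t$ is closed.
\end{lemma}

\begin{proof}
Let $t_\nu\to a\in\Delta$, and let $u_i^\nu$ be functions on
$U_i\cap X_{t_\nu}$ as in the definition. Choose compact sets $K_j\subset U_j$,
for $j$ in a finite set $J$, whose union is a neighborhood of $X_a$. As $\pi$
is proper, we may assume that this union contains every $X_{t_\nu}$. After
adding a constant that depends only on $\nu$, we have
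\begin{equation}\label{normalize}
\max_{j\in J}\ \max_{K_j\cap X_{t_\nu}}u_j^\nu=0.
\end{equation}
For any $i$ and any compact $K\subset U_i$, it follows that
$u_i^\nu\leq\max_{j\in J}\sup_{K\cap K_j}|p_{ij}|$ on $K\cap X_{t_\nu}$, a bound
independent of $\nu$. For $x\in U_i\cap X_a$ we may therefore set
$$u_i(x):=\limsup_{\substack{\nu\to\infty\\ X_{t_\nu}\ni y\to x}}u_i^\nu(y)
\ \in[-\infty,\infty).$$
Since $p_{ij}$ is continuous, $u_i=u_j+p_{ij}$.

In a coordinate polydisk $(z,t)$ that is centered on $X_a$ and relatively
compact in $U_i$, the function $u_i$ is the decreasing limit, as $k\to\infty$,
of the upper semi-continuous regularizations of
$\sup_{\nu\geq k}u_i^\nu(\,\cdot\,,t_\nu)$. These are psh, so $u_i$ is either
psh or identically $-\infty$ there \cite[Chapter I, Theorems 5.4 and 5.7]{De}.
Hence the points of $X_a$ near which the $u_i$ are identically $-\infty$ form
an open and closed set $E$.

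By \eqref{normalize}, there is $j\in J$ such that $u_j^\nu$ has a zero
$y_\nu\in K_j\cap X_{t_\nu}$ for infinitely many $\nu$. A cluster point
$x\in K_j\cap X_a$ of the $y_\nu$ satisfies $u_j(x)\geq0$. So $E\neq X_a$, and
$E$ is empty because $X_a$ is connected.
\end{proof}

\begin{prop}\label{lift}
Let $f_{ij}\in\cO(U_i\cap U_j)$ restrict to a cocycle on $X_a$, with class
$\xi\in H^1(X_a,\cO_{X_a})$. Suppose that every neighborhood of $a$ contains
points $t,t'$ such that $(\im f_{ij})$ is pseudo-effective on $X_t$ and
$(-\im f_{ij})$ is pseudo-effective on $X_{t'}$. Then $\xi$ is the restriction
of a class in $H^1(\cX,\cO_\cX)$.
\end{prop}

\begin{proof}
Lemma \ref{closed} gives psh functions $u_i,v_i$ on $U_i\cap X_a$ with
$$u_i=u_j+\im f_{ij},\qquad v_i=v_j-\im f_{ij}.$$
The sums $u_i+v_i$ glue to a psh function on the compact connected manifold
$X_a$. By the maximum principle it is a finite constant. Thus $u_i$ and $-u_i$
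are both psh, that is, $u_i$ is a section of the sheaf $\mathcal{H}$ of real
pluriharmonic functions. So $\xi$ has image zero in $H^1(X_a,\mathcal{H})$, and
the exact sequence
$$0\longrightarrow\RR\longrightarrow\cO_{X_a}\xrightarrow{\ \im\ }
\mathcal{H}\longrightarrow0$$
shows that $\xi$ comes from a class in $H^1(X_a,\RR)\cong H^1(\cX,\RR)$. The
image of that class in $H^1(\cX,\cO_\cX)$ restricts to $\xi$.
\end{proof}

\section{Proof of Main Theorem \ref{main}}

\subsection{Propagation of bigness}
The following fact also appears in \cite[Corollary 4.3]{RT}.

\begin{lemma}\label{spread}
Let $U\subset\Delta$ be a domain and $L$ a line bundle on $\cX_U$. If $L_t$ is
big for uncountably many $t\in U$, then it is big for all $t\in U$.
\end{lemma}

\begin{proof}
Applied to all powers of $L$, Theorem \ref{grauert} excludes only countably many
points. Choose $b$ outside them with $L_b$ big. Then
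$h^0(X_t,L_t^{\otimes m})\geq h^0(X_b,L_b^{\otimes m})$ for all $t\in U$ and
$m\geq1$.
\end{proof}

\subsection{Line bundle over the total space}
We prove Theorem \ref{main}.$(i)$ in three steps.

\begin{step}[The obstruction is torsion]
Since $H^2(\cX,\ZZ)$ is countable, Theorem \ref{moishezon} gives a class
$c\in H^2(\cX,\ZZ)$ and an uncountable set $B\subset\Delta$ such that
$c|_{X_b}$ is the first Chern class of a big line bundle for each $b\in B$.
Let $e$ be the image of $c$ in $H^2(\cX,\cO_\cX)$, viewed also as a section of
$\cF:=R^2\pi_*\cO_\cX$.

For $b\in B$ we have $e|_{X_b}=0$ by the exponential sequence, so $e$ is
divisible by $t-b$ by \eqref{les}. The image of $e$ in the free sheaf
$\cF/\mathrm{torsion}$ thus has uncountably many zeros, and vanishes
identically. Hence the kernel of $\cO_\Delta\to\cF$, $g\mapsto ge$, is a nonzero
coherent ideal. Let $h\in\cO(\Delta)$, $h\not\equiv0$, generate it.
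\end{step}

\begin{step}[A line bundle away from the zeros of $h$]\label{step2}
In \v{C}ech terms, $he=0$ means the following. On a fine enough open cover
$\{U_i\}$ of $\cX$ there are an integral cocycle $(c_{ijk})$ representing $c$
and holomorphic functions $f_{ij}=-f_{ji}$ on $U_i\cap U_j$ with
\begin{equation}\label{cech}
f_{ij}+f_{jk}+f_{ki}=h\,c_{ijk}.
\end{equation}
Over the domain $U:=\{t\in\Delta:h(t)\neq0\}$, the functions
$$g_{ij}:=\exp\bigl(2\pi\sqrt{-1}\,f_{ij}/h\bigr)$$
therefore form a cocycle. It defines a line bundle $L$ on $\cX_U$ with
$c_1(L)=c|_{\cX_U}$. By Lemma \ref{numerical}, $L_b$ is big for all $b$ in the
uncountable set $B\cap U$. By Lemma \ref{spread}, $L_t$ is big for all
$t\in U$.
\end{step}

\begin{step}[The function $h$ has no zeros]
Suppose that $h(a)=0$. By \eqref{cech}, the $f_{ij}$ restrict to a cocycle on
$X_a$, and the connecting map of \eqref{les} sends its class $\xi$ to
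\begin{equation}\label{delta}
\delta\xi=\Bigl[\frac{f_{ij}+f_{jk}+f_{ki}}{t-a}\Bigr]=\frac{h}{t-a}\,e.
\end{equation}

Let $t\in U$ be a point where $h(t)$ is real. As $L_t$ is big, some power
$L_t^{\otimes m}$ with $m\geq1$ has a nonzero section. It is given by
holomorphic functions $s_i$ on $U_i\cap X_t$ with $s_i=g_{ij}^ms_j$. On $X_t$ we
have $\log|g_{ij}|=-2\pi\im f_{ij}/h(t)$, so the psh functions
$$u_i:=\frac{|h(t)|}{2\pi m}\log|s_i|\qquad\text{satisfy}\qquad
u_i=u_j-\frac{|h(t)|}{h(t)}\im f_{ij}.$$
Thus $(\im f_{ij})$ is pseudo-effective on $X_t$ if $h(t)<0$, and
$(-\im f_{ij})$ is pseudo-effective on $X_t$ if $h(t)>0$. It does not matter how
$m$ and the section depend on $t$.

By the open mapping theorem, $h$ takes both negative and positive real values
in every neighborhood of $a$. So $\xi$ extends to $\cX$ by Proposition
\ref{lift}, and $\delta\xi=0$ by \eqref{les}. Now \eqref{delta} says that
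$h/(t-a)$ lies in the ideal generated by $h$, which is absurd.
\end{step}

Hence $U=\Delta$, and the line bundle of Step \ref{step2} is defined on $\cX$
and big on every fiber. All fibers are Moishezon by Theorem \ref{moishezon}.
\qed

\subsection{Bimeromorphic embedding}
We deduce Theorem \ref{main}.$(ii)$ by counting the sheets of a covering, as
Koll\'ar does in \cite[Section 3]{Ko}. Recall that a meromorphic map is
bimeromorphic when both projections of its graph are proper modifications
\cite[\S 2]{Ue}. We use Remmert's theorem that proper holomorphic maps send
analytic sets to analytic sets.

Let $L$ be as in $(i)$. By Lemma \ref{numerical}, after replacing $L$ by a power
we may assume that $L_b$ is very big for all $b$ in an uncountable set $B'$. The
sheaf $\pi_*L$ is torsion-free, so it has a basis
$s_0,\dots,s_N\in H^0(\cX,L)$. By Theorem \ref{grauert}, after removing a
discrete set from $B'$, these sections span $H^0(X_b,L_b)$ for all $b\in B'$.
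Put
$$\Phi:=\bigl([s_0:\cdots:s_N],\pi\bigr):\cX\dashrightarrow\PP^N\times\Delta.$$
For $b\in B'$, the map $\Phi|_{X_b}$ is an injective immersion on a dense open
set $W_b\subset X_b$ free of base points. Since the last component of $\Phi$ is
$\pi$, the map $\Phi$ itself is an immersion at the points of $W_b$.

Let $Z\subset\cX$ be the set where all $s_j$ vanish or $\Phi$ is not an
immersion. In local coordinates $(z,t)$, it is the set where the vector
$s=(s_0,\dots,s_N)$ and its derivatives
$\partial s/\partial z_1,\dots,\partial s/\partial z_n$ are linearly dependent.
So $Z$ is analytic, and we have just seen that $Z\neq\cX$.

\smallskip\noindent\emph{The image.}
The graph $G$ of $\Phi$ is the blow-up of the base ideal of $s_0,\dots,s_N$. It
is irreducible of dimension $n+1$, and its projection $\sigma:G\to\cX$ is a
proper modification and an isomorphism over $\cX\setminus Z$. The other
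projection $\tau:G\to\PP^N\times\Delta$ is a map over $\Delta$, and it is proper
because $G$ is proper over $\Delta$. Hence $\cY:=\tau(G)$ is an irreducible
analytic set, of dimension $n+1$ since $Z\neq\cX$. Each $Y_t$ is the nonempty
zero set of a nonconstant holomorphic function on $\cY$. So it has pure
dimension $n$, and it is projective by Chow's theorem.

\smallskip\noindent\emph{The covering.}
The analytic sets
$$A:=\Sing\cY\cup\tau(\sigma^{-1}(Z))\subset\cY,\qquad
D:=\sigma(\tau^{-1}(A))\subset\cX$$
have dimension at most $n$, and they satisfy $Z\subset D$ and
$\sigma^{-1}(D)=\tau^{-1}(A)$. Therefore
\begin{equation}\label{cover}
\Phi:\cX\setminus D\longrightarrow\cY\setminus A
\end{equation}
is a proper immersion between connected manifolds of the same dimension. It is
thus an unramified covering, with $d$ sheets, say.

Let $\Sigma:=\{t\in\Delta:\dim(A\cap Y_t)=n\}$. For $t\in\Sigma$, the fiber
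$Y_t$ contains an irreducible component of $A$. These components form a locally
finite family and $\cY$ is proper over $\Delta$, so $\Sigma$ is discrete.

Choose $b\in B'\setminus\Sigma$. Then $X_b\setminus D\to Y_b\setminus A$ is a
$d$-sheeted covering of a nonempty space. Suppose that $d\geq2$, and take two
sheets over a small open subset $V$ of $Y_b\setminus A$. Their intersections
with $W_b$ have dense open images in $V$. These images meet, which contradicts
injectivity on $W_b$. So $d=1$ and \eqref{cover} is biholomorphic. Hence
$\tau:G\to\cY$ is a proper modification, and $\Phi$ is bimeromorphic.

\smallskip\noindent\emph{The fibers.}
Let $t\notin\Sigma$. Then $Y_t\setminus A$ is dense in $Y_t$, and \eqref{cover}
identifies it with $X_t\setminus D$. The latter set is therefore nonempty, hence
connected and dense in $X_t$, and $Y_t$ is irreducible. The graph of
$\Phi|_{X_t}$ is the closure of $\sigma^{-1}(X_t\setminus D)$, an irreducible
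component of the compact analytic set $\sigma^{-1}(X_t)$. It maps onto $X_t$ and
onto $Y_t$, isomorphically over $X_t\setminus D$ and $Y_t\setminus A$. Thus
$\Phi|_{X_t}:X_t\dashrightarrow Y_t$ is bimeromorphic, and Theorem \ref{main} is
proved. \qed

\begin{rem}\label{irreducible}
One can arrange that every $Y_t$ is irreducible. If $N=n$ there is nothing to
do. Otherwise, a general linear subspace of codimension $n+1$ misses a given
$Y_t$. As $\Sigma$ is countable, we may choose coordinates on $\PP^N$ such that
$\{w_0=\dots=w_n=0\}$ misses $Y_t$ for all $t\in\Sigma$. Take
$g\in\cO(\Delta)$ with zero set $\Sigma$, and put
$$\rho(w,t):=\bigl([w_0:\cdots:w_n:g(t)w_{n+1}:\cdots:g(t)w_N],\,t\bigr).$$
This map is holomorphic and proper on $\cY$, and it is an embedding over
$\Delta\setminus\Sigma$. For $t\in\Sigma$ it is a finite linear projection of
$Y_t$ onto $\PP^n$. So $\rho\circ\Phi$ also satisfies Theorem \ref{main}.$(ii)$,
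and all fibers of $\rho(\cY)$ are irreducible.
\end{rem}

\end{document}
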